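\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\el}{\preccurlyeq}

\title{Infinite augments of groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-trivial ordered abelian group $G$, we determine all $H$ such that
$G\el H\oplus G$. We then carry augmentability over to fields. As an
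application, we characterize in every characteristic, by an explicit
first-order scheme, the fields $k$ such that all henselian valuations with
residue field elementarily equivalent to $k$ are definable. The criterion known
in characteristic $0$ fails for perfect fields. If the residue field is fixed up
to isomorphism, no first-order criterion exists in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{A note on earlier results}

Boissonneau, De Mase, Jahnke and Touchard \cite[Theorem 4.3]{BDJT1} proved that
every non-trivial ordered abelian group $G$ is elementary in some $H\oplus G$
with $H\neq0$. Their key lemma goes back to Delon and Lucas \cite{DL}. The
expanded version \cite{BDJT2} also treats infinitesimals, and it answers a
question of Krapp, Kuhlmann and Link \cite{KKL} for value groups and for residue
fields of characteristic $0$. None of this is claimed here, although we give a
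short proof of the existence of $H$ that uses no spines.

In positive characteristic, the closest work is by Gambardella and Kartas
\cite{GK}. They extend the field-theoretic embedding result of \cite{BDJT1} to
fields elementarily equivalent to non-trivially valued tame fields. By an
argument of Jahnke and Kartas \cite{JK}, this covers perfect fields with a
henselian valuation of rank one.

We borrow several ideas. Beth's theorem is used as in \cite{FJ,BDJT1}, and the
word ``self-similar'' is adapted from \cite{AJ}. The back-and-forth in
Section~\ref{sec:fields} is modelled on the self-embedding theorems for models
of arithmetic due to Friedman \cite{Fri}, Solovay and Tanaka \cite{Tan}. The
series in Section~\ref{sec:perfect} is a variant of Abhyankar's \cite{Abh}.
Defect was used as a source of definable sets by Ketelsen, Ramello and Szewczyk
\cite{KRS}.

\section{Introduction}

We write $H\oplus G$ for the lexicographic sum in which $G$ is convex, and we
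always embed $G$ as the right-hand summand. A non-trivial $H$ with
$G\el H\oplus G$ is an \emph{infinite augment} of $G$. The papers
\cite{BDJT1,BDJT2} decide when $\Q$ is an infinite augment of $G$, and the
second raises the same question for a general $H$. Our first theorem answers it.

\begin{theorem}[Cf.~Theorem \ref{thm:groups}]\label{intro:groups}
Let $G$ and $H$ be non-trivial ordered abelian groups. Then $G\el H\oplus G$ if
and only if $H\el H\oplus H$ and $H$ is elementarily equivalent to a quotient of
a model of $\Th(G)$ by a convex subgroup. Such an $H$ always exists, and it has
the same infinite augments as $G$. Every lexicographic sum of infinite augments
of $G$, over any non-empty linear order, is again one.
\end{theorem}

Infinite augments were introduced in order to study the question from
\cite{KKL}: for which fields $k$ is every henselian valuation with residue field
$k$ definable in the language of rings? In characteristic $0$, these are the
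fields that are not \emph{$t$-henselian}, that is, not elementarily equivalent
to a field with a non-trivial henselian valuation \cite[Theorem 5.5]{BDJT1}.
That proof relies on the Ax--Kochen/Ershov principle. We avoid this principle by
augmenting the field itself.

\begin{definition}\label{def:aug}
A field $k$ is \emph{augmentable} if some elementary extension $k_1$ of $k$
carries a non-trivial henselian valuation $w$, trivial on $k$, such that the
residue map $k\to k_1w$ is elementary. It is \emph{self-similar} if some
$k_1\equiv k$ carries a non-trivial henselian valuation $w$ with $k_1w\equiv k$.
\end{definition}

\begin{theorem}[Cf.~Theorems \ref{thm:refl}, \ref{thm:par} and \ref{thm:nopar}]
Let $k$ be a field of any characteristic.
\begin{enumerate}
\item All henselian valuations with residue field elementarily equivalent to $k$
are definable (resp.~$\emptyset$-definable) if and only if $k$ is not
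augmentable (resp.~not self-similar). One formula then defines all of them.
\item If $k$ is not separably closed, then $k$ is augmentable if and only if it
is $t$-henselian and satisfies the reflection scheme of
Definition~\ref{def:refl}. A separably closed field is augmentable if and only
if it is algebraically closed.
\end{enumerate}
\end{theorem}

Reflection is a first-order form of the Heine--Borel property. It says that
certain true statements about polynomial inequations have bounded witnesses
which keep the polynomials away from $0$.

Now consider the following conditions on a perfect field $k$:
\begin{enumerate}
\item[(a)] $k\el k((H))$ for some non-trivial ordered abelian group $H$;
\item[(b)] some henselian valuation with residue field $k$ is not definable;
\item[(c)] some henselian valuation with residue field $k$ is not
$\emptyset$-definable;
\item[(d)] the henselian valuations with residue field elementarily equivalent
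to $k$ are not uniformly $\emptyset$-definable;
\item[(e)] $k$ is $t$-henselian.
\end{enumerate}
By \cite{BDJT1}, each condition implies the next, and all five are equivalent in
characteristic $0$. Whether (b)--(e) are equivalent for all perfect fields is
left open in \cite[Remark 5.6]{BDJT1}; the counterexamples given there are
imperfect.

\begin{theorem}[Cf.~Propositions \ref{ex1}, \ref{ex2} and \ref{ex3}]
\label{intro:perfect}
For every prime $p$, none of the implications
$\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow
\mathrm{(d)}\Rightarrow\mathrm{(e)}$ can be reversed for perfect fields of
characteristic $p$. Among these fields, neither \textup{(b)} nor \textup{(c)} is
preserved under elementary equivalence.
\end{theorem}

So the words ``elementarily equivalent to'' cannot be dropped from our
characterization, and no condition on $\Th(k)$ is equivalent to (b) or to (c).
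For a residue field of positive characteristic fixed up to isomorphism, our
criteria are sufficient for definability but not necessary.

Section~\ref{sec:groups} classifies infinite augments, and
Section~\ref{sec:fields} characterizes augmentable fields. Definability is
treated in Section~\ref{sec:def}. In Section~\ref{sec:perfect}, we encode
subsets of ordered abelian groups in perfect henselian fields and deduce
Theorem~\ref{intro:perfect}.

Fields are structures in the language of rings, and ``definable'' allows
parameters. We write $\cO_v$, $\fm_v$, $vK$ and $Kv$ for the valuation ring,
maximal ideal, value group and residue field of $(K,v)$. Standard valuation
theory is taken from \cite{EP}. For the theorems of Beth, Frayne and
Keisler--Shelah, and for recursive saturation, see \cite{CK}.

\section{Augmentability by infinites}\label{sec:groups}

Let $\Aug(G)$ be the class of infinite augments of $G$. We use the model
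completeness of non-trivial divisible ordered abelian groups, together with the
following standard facts.

\begin{fact}\label{fact:sum}
\begin{enumerate}
\item \cite{FV} If $A\el A'$ and $B\el B'$, then $A\oplus B\el A'\oplus B'$.
\item \cite[Corollary 3.3.38]{ADH} If $C$ is an $\aleph_1$-saturated convex
subgroup of $G$, there is a group retraction $r\colon G\to C$. The map
$x\mapsto(x+C,r(x))$ is then an isomorphism of ordered groups
$G\to G/C\oplus C$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:common}
Let $C\subseteq G\subseteq G'$ be ordered abelian groups with $C$ convex in
$G'$. If $G/C\el G'/C$, then $G\el G'$.
\end{lemma}

\begin{proof}
After taking a non-principal ultrapower over $\omega$, we may assume that $C$ is
$\aleph_1$-saturated. A retraction $G'\to C$ identifies the inclusion
$G\subseteq G'$ with $G/C\oplus C\subseteq G'/C\oplus C$, which is elementary.
\end{proof}

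\begin{lemma}\label{lem:theory}
If $G\equiv G'$, then $\Aug(G)=\Aug(G')$.
\end{lemma}

\begin{proof}
Let $H\in\Aug(G)$, and embed $G'$ elementarily in an ultrapower $G^U$. Both $G'$
and $H\oplus G'$ are elementary in $H^U\oplus G^U$. Hence $G'\el H\oplus G'$.
\end{proof}

The next lemma is the main point. It does not require $C$ to be definable.

\begin{lemma}\label{lem:quot}
If $C$ is a proper convex subgroup of $G$, then $\Aug(G)=\Aug(G/C)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:common}, applied to $C\subseteq G\subseteq H\oplus G$, gives
$\Aug(G/C)\subseteq\Aug(G)$. Conversely, let $H\in\Aug(G)$.

Suppose that $G/C$ is divisible, and pick $a\in G$ above $C$. For each $n\geq1$
we have $G=nG+[-a,a]$. The same sentences hold in $H\oplus G$, so $H$ is
divisible. By model completeness, $H\in\Aug(G/C)$.

Otherwise there are $n\geq 2$ and $g\in G\setminus(C+nG)$. Let $D$ be the largest
convex subgroup with $g\notin D+nG$. It contains $C$, and it is defined by the
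formula $g\notin[0,n|x|]+nG$ in the variable $x$. In $H\oplus G$, this formula
defines a convex subgroup that omits $g$ and meets $G$ in $D$. That subgroup is
therefore $D$ itself, and it follows that $G/D\el H\oplus G/D$. The first
inclusion, applied to $G/C$ and $D/C$, now gives $H\in\Aug(G/C)$.
\end{proof}

\begin{proposition}[{\cite[Theorem 4.3]{BDJT1}}]\label{prop:exist}
If $G\neq0$, then $\Aug(G)\neq\emptyset$.
\end{proposition}

\begin{proof}
Name every convex subgroup $C$ of $G$ by a predicate, and take an elementary
extension $(G',(C')_C)$ containing an element above $G$. Let $B$ be the convex
hull of $G$ in $G'$, and put $H=G'/B\neq0$.

If $G$ has a largest proper convex subgroup, pick $a\in G$ above it. Then
$G=nG+[0,na]$ for all $n\geq1$. The same holds in $G'$, so $H$ is divisible, and
$H\in\Aug(H)=\Aug(G')=\Aug(G)$.

If not, $G$ is the union of its proper convex subgroups $C$, and $B$ is the union
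of the chain of groups $G+C'$. As $(G+C')/C'=G/C\el G'/C'$,
Lemma~\ref{lem:common} gives $G+C'\el G'$. Hence $B\el G'$. For a non-principal
ultrafilter $U$ on $\omega$, we obtain $B^U\el(G')^U\cong H^U\oplus B^U$. Thus
$H^U\in\Aug(B^U)=\Aug(G)$.
\end{proof}

\begin{theorem}\label{thm:groups}
Let $G$ and $H$ be non-trivial ordered abelian groups.
\begin{enumerate}
\item If $H\in\Aug(G)$, then $\Aug(H)=\Aug(G)$. In particular, two non-trivial
groups with one infinite augment in common have the same infinite augments.
\item $H\in\Aug(G)$ if and only if $H\el H\oplus H$ and $H\equiv G'/C$ for some
$G'\equiv G$ and some convex subgroup $C$ of $G'$.
\item If $I$ is a non-empty linear order and $H_i\in\Aug(G)$ for $i\in I$, then
the lexicographic sum $\bigoplus_{i\in I}H_i$ (finite supports) lies in
$\Aug(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas \ref{lem:quot} and \ref{lem:theory},
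$\Aug(H)=\Aug(H\oplus G)=\Aug(G)$.

(2) If $H\in\Aug(G)$, then $H\in\Aug(H)$ by (1), and we may take $G'=H\oplus G$
and $C=G$. Conversely, the two conditions give
$H\in\Aug(H)=\Aug(G'/C)=\Aug(G')=\Aug(G)$.

(3) For finite $J\subseteq I$, put $G_J=(\bigoplus_{j\in J}H_j)\oplus G$. By
induction on $|J|$, we have $G\el G_J$ and hence $\Aug(G_J)=\Aug(G)$. For
$i\notin J$, the inclusion $G_J\subseteq G_{J\cup\{i\}}$ has the form
$A\oplus G_{J'}\subseteq A\oplus H_i\oplus G_{J'}$ with $J'\subseteq J$, so it is
elementary. Therefore $G$ is elementary in the directed union of the $G_J$.
\end{proof}

Together with Proposition~\ref{prop:exist}, this proves
Theorem~\ref{intro:groups}.

\section{Augmentable fields}\label{sec:fields}

If $k\el k((H))$ with $H\neq0$, then $k$ is augmentable. This applies to
algebraically closed fields, and to $t$-henselian fields of characteristic $0$
\cite[Proposition 5.1]{BDJT1}. The field $\F_q((t))$ is also augmentable, through
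the standard part map on a non-principal ultrapower over $\omega$.

A non-trivial valuation on a separably closed field has an algebraically closed
residue field. So an imperfect separably closed field is not self-similar, and in
particular not augmentable. This settles the separably closed case.

\begin{lemma}\label{lem:fieldtheory}
If $k$ is augmentable and $k'\equiv k$, then $k'$ is augmentable.
\end{lemma}

\begin{proof}
Let $(k_1,w)$ be a witness for $k$, and embed $k'$ elementarily in an ultrapower
$k^U$. Then $(k_1,w)^U$ is a witness for $k'$.
\end{proof}

For the rest of this section, $k$ is not separably closed, and $f\in k[X]$ is
monic, separable and irreducible of degree at least $2$. For a field
$K\supseteq k$, put
\[
C=C(K)=\{x\in K \mid f(X)-xX\text{ has no simple root in }K\}.
\]
If $v$ is a non-trivial henselian valuation on $k$, then
\begin{equation}\label{eq:sandwich}
t\cO_v\subseteq C(k)\subseteq t^{-1}\cO_v\quad\text{for some }t\in k^\times.
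\end{equation}
Indeed, for small $x$ the polynomial $f-xX$ is irreducible, by Krasner's lemma
and continuity of roots. For large $x$, the polynomial $X-f/x$ reduces to $X$,
and so it has a simple root by Hensel's lemma.

\begin{definition}\label{def:refl}
The \emph{open formulas} are those built from inequations $P(\bar x)\neq0$, with
$P\in\Z[\bar x]$, by means of $\wedge$, $\vee$, $\exists y$ and
$\forall y\in C$. For an open formula $\sigma$ and a new variable $z$, we obtain
$\sigma^z$ by replacing
\[
P\neq0\ \text{ with }\ zP\notin C,\qquad\text{and}\qquad
\exists y\,(\cdots)\ \text{ with }\ \exists y\,(z\notin yC\wedge\cdots).
\]
We say that $k$ satisfies \emph{reflection} (for $f$) if
$k\models\forall\bar x\,(\sigma(\bar x)\to\exists z\,\sigma^z(\bar x))$ for every
open formula $\sigma$.
\end{definition}

In view of \eqref{eq:sandwich}, $\sigma^z$ says that $\sigma$ holds with
witnesses of size at most about $z$, and with polynomial values of size at least
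about $1/z$.

\begin{theorem}\label{thm:refl}
The field $k$ is augmentable if and only if it is $t$-henselian and satisfies
reflection. In particular, for $t$-henselian $k$, reflection does not depend on
the choice of $f$.
\end{theorem}

\begin{proof}
Let $(k_1,w)$ witness that $k$ is augmentable. Then $k$ is $t$-henselian. Hensel's
lemma shows as above that $C(k_1)\subseteq\cO_w$. Since simple roots lift, the
residue map sends $C(k_1)$ into $C(k_1w)$. Fix $z\in k_1\setminus\cO_w$. For open
$\sigma$ and tuples $b$ from $\cO_w$, we claim that
\[
k_1w\models\sigma(\operatorname{res}b)\ \Longrightarrow\ k_1\models\sigma^z(b).
\]
This follows by induction on $\sigma$. If $P(b)$ is a $w$-unit, then
$zP(b)\notin\cO_w\supseteq C$. An existential witness lifts to some $y\in\cO_w$,
and $z\notin yC$ because $yC\subseteq\cO_w$. The quantifier $\forall y\in C$ is
handled by $\operatorname{res}C(k_1)\subseteq C(k_1w)$. Now if
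$k\models\sigma(a)$, then $k_1w\models\sigma(a)$. So
$\exists z\,\sigma^z(a)$ holds in $k_1$, and hence in $k$.

Conversely, let $k$ be $t$-henselian and satisfy reflection. Reflection passes to
elementary extensions, so by Lemma~\ref{lem:fieldtheory} we may assume that $k$
has a non-trivial henselian valuation $v$. Fix $t$ as in \eqref{eq:sandwich}. Let
$c$ be a finite tuple from $k$ containing $t^{-1}$ and the coefficients of $f$.
By compactness, it suffices to find, for each such $c$, a structure
$(K,c)\equiv(k,c)$ and a non-trivial henselian valuation $u$ on $K$ such that
\begin{equation}\label{eq:goal}
c\subseteq\cO_u\quad\text{and}\quad(Ku,\operatorname{res}c)\cong(K,c).
\end{equation}

Take an elementary extension $(K,v)$ of $(k,v)$ with a value above $vk$, and let
$w$ be the coarsening with $\cO_w=\bigcup_{e\in k}e\cO_v$. It is non-trivial, and
$\fm_w\subseteq C\subseteq\cO_w$. For open $\sigma$, we obtain $\sigma^w$ by
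replacing $P\neq0$ with $P\notin\fm_w$, and $\exists y$ with
$\exists y\in\cO_w$. For $z$ and $b$ in $\cO_w$, the formula $\sigma^z(b)$ implies
$\sigma^w(b)$. Indeed, $zP\notin C$ forces $P\notin\fm_w$, and $z\notin yC$ forces
$y\in\cO_w$, since otherwise $z/y\in\fm_w\subseteq C$. Reflection in $k$ therefore
gives
\begin{equation}\label{eq:start}
K\models\sigma(c)\to\sigma^w(c)\quad\text{for all open }\sigma.
\end{equation}
We now replace $(K,\cO_v,\cO_w,c)$ with a countable, recursively saturated,
elementarily equivalent structure. This preserves \eqref{eq:start} and the
inclusions $t\cO_v\subseteq C\subseteq\cO_w\neq K$.

Call a pair of tuples $(a,b)\in K^n\times\cO_w^n$ \emph{good} if
$K\models\sigma(a)\to\sigma^w(b)$ for all open $\sigma$. Thus $(c,c)$ is good. Let
$(a,b)$ be a good pair.

\smallskip\noindent\emph{Claim 1. For each $a'\in K$ there is $b'\in\cO_w$ such
that $(aa',bb')$ is good.}
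We must realize the recursive type
$\{y\in\cO_w\}\cup\{\sigma(a,a')\to\sigma^w(b,y)\mid\sigma\text{ open}\}$. If
$\sigma$ is a conjunction of open formulas true of $(a,a')$, then the open
formula $\exists y\,\sigma$ is true of $a$. Goodness gives
$\exists y\in\cO_w\ \sigma^w(b,y)$. So the type is finitely satisfiable.

\smallskip\noindent\emph{Claim 2. For each $b'\in C$ there is $a'\in K$ such that
$(aa',bb')$ is good.}
We must realize the recursive type
$\{\sigma(a,y)\to\sigma^w(b,b')\mid\sigma\text{ open}\}$. If it is not finitely
satisfiable, then a finite disjunction gives an open $\sigma$ such that
$\neg\sigma^w(b,b')$ and $\forall y\,\sigma(a,y)$ hold. The open formula
$\forall y\in C\ \sigma$ is then true of $a$. Goodness gives
$\forall y\in C\ \sigma^w(b,y)$, which is false at $y=b'$.

\smallskip
Alternating the two claims, we obtain sequences $(a_i)$ and $(b_i)$, both starting
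with $c$, whose finite initial segments form good pairs, and such that the $a_i$
exhaust $K$ and the $b_i$ include all of $C$. Let $R$ be the ring generated by the
$b_i$. Then $\cO_v\subseteq t^{-1}C\subseteq R\subseteq\cO_w$, so $R$ is the ring
of a non-trivial henselian valuation $u$. By goodness, $P(b)=0$ implies $P(a)=0$
for every integer polynomial $P$. Hence $b_i\mapsto a_i$ extends to a surjective
ring homomorphism $R\to K$ fixing $c$. Its kernel is a maximal ideal, so it is
$\fm_u$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Suppose that $k$ has characteristic $p$ and a non-trivial henselian valuation for
which some $a\in k\setminus k^p$ lies in the closure of $k^p$. For large $e$, the
open formula $\forall y\in C\ ((ey)^p-a\neq0)$ violates reflection. So $k$ is not
augmentable.
\end{remark}

\section{An application: definability of henselian valuations}\label{sec:def}

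\begin{lemma}\label{lem:comp}
If two henselian valuations on a field are incomparable, then both residue fields
are algebraically closed.
\end{lemma}

\begin{proof}
On the residue field of their finest common coarsening, they induce independent
non-trivial henselian valuations. That field is separably closed by
F.\,K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}. So the residue fields of its
non-trivial valuations are algebraically closed.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(K,v)$ be henselian with $Kv$ augmentable. There are a field $K^+$ with
$K\el K^+$ and a henselian extension $v^+$ of $v$ to $K^+$ such that
$Kv\el K^+v^+$ and $v^+$ is not definable with parameters from $K$.
\end{lemma}

\begin{proof}
Let $(k_1,w)$ be a witness for $Kv$. By Keisler--Shelah, there is an ultrafilter
$U$ with $(Kv)^U\cong k_1^U$ over $Kv$. Put $K^+=K^U$. Transport $w^U$ to the
residue field of $v^U$, and let $v^+$ be the composite valuation on $K^+$. It is
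henselian and strictly finer than $v^U$. It extends $v$, because $w$ is trivial on
$Kv$. Moreover $Kv\el(k_1w)^U=K^+v^+$.

A formula over $K$ defining $\cO_{v^+}$ would define $\cO_v$ in $K$. It would then
define $\cO_{v^U}$ in $K^+$, which is impossible.
\end{proof}

Let $T_k$ be the theory of henselian valued fields whose residue field is
elementarily equivalent to $k$. Its models may have mixed characteristic.

\begin{theorem}\label{thm:par}
For any field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is not augmentable;
\item the valuation is definable in every model of $T_k$;
\item there is a ring formula $\varphi(x,\bar y)$ such that, in every model of
$T_k$, some instance of $\varphi$ defines the valuation ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By (1), $k$ is not algebraically closed. Suppose that
$(K,v)\models T_k$ and that $v$ is not definable. Beth's theorem, applied to the
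elementary diagram of $(K,v)$, gives a field $K^*$ with distinct valuations $u$
and $w$ such that $(K,v)\el(K^*,u)$ and $(K,v)\el(K^*,w)$. By
Lemma~\ref{lem:comp}, we may assume that $\cO_u\subsetneq\cO_w$. Then $u$ induces
a non-trivial henselian valuation on $K^*w$ with residue field $K^*u$. This
valuation is trivial on $Kv$, and $Kv$ is elementary in both $K^*w$ and $K^*u$. So
$Kv$ is augmentable, contrary to Lemma~\ref{lem:fieldtheory}.

(2)$\Rightarrow$(1). Suppose that $k$ is augmentable. Let $(K_0,v_0)$ be $k$ with
the trivial valuation, and put $(K_{n+1},v_{n+1})=(K_n^+,v_n^+)$. The union
$(K,v)$ is henselian. Its residue field is the union of the elementary chain
$(K_nv_n)_n$, so $(K,v)\models T_k$. Suppose that a formula with parameters in
$K_n$ defines $\cO_v$. As $K_{n+1}\el K$, it defines $\cO_{v_{n+1}}$ in $K_{n+1}$.
This contradicts Lemma~\ref{lem:split}.

(2)$\Rightarrow$(3). By compactness, finitely many formulas suffice for all
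models of $T_k$, and extra parameters combine them into one. The converse is
trivial.
\end{proof}

\begin{theorem}\label{thm:nopar}
For any field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is not self-similar;
\item the valuation is $\emptyset$-definable in every model of $T_k$;
\item one parameter-free ring formula defines the valuation ring in every model
of $T_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Again $k$ is not algebraically closed. If $(K,u)$ and $(K,w)$
are models of $T_k$, then $u$ and $w$ are comparable. If they were distinct, the
residue field of the coarser one would witness self-similarity. So they coincide,
and Beth's theorem applies. The implication (3)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(1). By compactness, some finite number $n$ of formulas suffices
for all models of $T_k$. So no field has more than $n$ henselian valuations with
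residue field elementarily equivalent to $k$. Suppose that $(k_1,w)$ witnesses
self-similarity, and take a field with a finite chain of such valuations. In a
suitable ultrapower, the residue field of the finest one is isomorphic to $k_1^U$.
Composing with $w^U$ lengthens the chain by one. Starting from the trivial
valuation on $k$, we reach length $n+1$, a contradiction.
\end{proof}

\section{Marked groups and perfect fields}\label{sec:perfect}

Fix distinct primes $p$ and $\ell$, and a power $q$ of $p$ with $\ell\mid q-1$.
Put $m=(q-1)/\ell$ and, for $\lambda\neq0$,
\[
f_\lambda(X)=X^q-\lambda^mX-1.
\]
In characteristic $p$, this polynomial is separable, and its roots form a coset of
$\F_q\lambda^{1/\ell}$.

Let $\cK$ be the class of fields with a (possibly trivial) henselian valuation
$\nu$ whose residue field is $\F_q$. By Theorem~\ref{thm:nopar}, one
parameter-free formula defines $\nu$ throughout $\cK$. So $\cK$ is closed under
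elementary equivalence. By Lemma~\ref{lem:comp}, every henselian valuation $w$ on
a field $K\in\cK$ is a coarsening of $\nu$. We write $\Delta_w$ for the
corresponding convex subgroup of $\nu K$, which is proper exactly when $w$ is
non-trivial. Define
\[
S(K)=\{\gamma\in\nu K\setminus\ell\nu K\mid f_\lambda\text{ has no root in }K
\text{ for some $\lambda$ with }\nu(\lambda)=|\gamma|\}.
\]
The structure $M(K)=(\nu K,+,<,S(K))$ is interpretable in $K$, uniformly and
without parameters.

\begin{lemma}\label{lem:local}
Let $w$ be a henselian valuation on $K\in\cK$ with residue characteristic $p$.
Then $Kw\in\cK$ and $M(Kw)=(\Delta_w,S(K)\cap\Delta_w)$.
\end{lemma}

\begin{proof}
The valuation induced by $\nu$ on $Kw$ is henselian, with residue field $\F_q$ and
value group $\Delta_w$. Also $\Delta_w\cap\ell\nu K=\ell\Delta_w$. If
$\nu(\lambda)\in\Delta_w$, then $f_\lambda$ is monic over $\cO_w$ with separable
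reduction. So it has a root in $K$ if and only if its reduction has a root in
$Kw$.
\end{proof}

Recall that a henselian field of characteristic $p$ is \emph{tame} if it is
defectless, with $p$-divisible value group and perfect residue field \cite{Kuh}.
Hahn fields over perfect fields with $p$-divisible exponent group are tame.

\begin{lemma}\label{lem:tame}
Let $(K,w)$ be a tame field containing $\F_q$, and let $w(\lambda)\notin\ell wK$.
Then $f_\lambda$ has exactly one root in $K$.
\end{lemma}

\begin{proof}
Let $N$ be the splitting field. Its Galois group acts faithfully on the roots by
affine maps over $\F_q$, whose linear parts are $\ell$-th roots of unity. So its
order divides $\ell q$. By tameness, the inertia group has order $(wN:wK)$. This
index is prime to $p$, and it is divisible by $\ell$ because
$\lambda^{1/\ell}\in N$. The inertia group is thus generated by an affine map of
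order $\ell$, which fixes exactly one root. As the inertia group is normal, the
whole Galois group fixes this root. There is no second root in $K$, since
$\lambda^{1/\ell}\notin K$.
\end{proof}

A \emph{marking} of an ordered abelian group $\Gamma$ is the preimage $S$ of a set
$\F_\ell^\times Z$, where $Z$ is a set of non-zero vectors in $\Gamma/\ell\Gamma$.
We say that $Z$ \emph{generates} $S$. Every marking of a $p$-divisible group comes
from a field:

\begin{proposition}\label{prop:code}
Let $S$ be a marking of a $p$-divisible ordered abelian group $\Gamma$. There is a
perfect field $K\in\cK$, algebraic over $\F_q(t^\Gamma)$, with $M(K)=(\Gamma,S)$.
Every automorphism of $(\Gamma,S)$ is induced by an automorphism of $K$.
\end{proposition}

\begin{proof}
Let $\Omega=\F_q((t^\Gamma))$ with its natural valuation $\nu$. Let
$K_0\subseteq\Omega$ be the henselization of the perfect field $\F_q(t^\Gamma)$.
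Call $\mu\in\Omega^\times$ \emph{unmarked} if $\nu(\mu)>0$ and
$\nu(\mu)\notin S\cup\ell\Gamma$. For such $\mu$, Lemma~\ref{lem:tame} gives a
unique root $y_\mu\in\Omega$ of $f_\mu$. Let $K$ be the smallest subfield of
$\Omega$ that contains $K_0$, and contains $y_\mu$ whenever it contains an
unmarked $\mu$.

Then $K$ is algebraic over $K_0$, so it is perfect and henselian. It has value
group $\Gamma$ and residue field $\F_q$, and $S(K)\subseteq S$. An automorphism of
$(\Gamma,S)$ acts on $\Omega$ through the exponents, and this action preserves
$K$.

It remains to show that $f_{t^\gamma}$ has no root in $K$ when $0<\gamma\in S$.
Its only root in $\Omega$ is
\[
x=\sum_{n\geq0}t^{\gamma(1-q^{-n})/\ell},
\]
as one checks from $x^q=1+t^{m\gamma}x$. The differences of consecutive exponents
are the elements $m\gamma/q^n$ with $n\geq1$. So the support of $x$ lies in no
finitely generated subgroup. The series whose support does lie in such a subgroup
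form a henselian field containing $\F_q(t^\Gamma)$. Hence $x\notin K_0$.

Every element of $K$ is reached from $K_0$ by finitely many extensions
$L\subseteq L(y_\mu)$ with $\mu\in L$ unmarked. Suppose that $x\in L(y_\mu)$. The
field $N=L(y_\mu,\mu^{1/\ell})$ is the splitting field of $f_\mu$ over $L$. It
lies in $\Omega(\mu^{1/\ell})$, whose value group is $\Gamma+\Z\nu(\mu)/\ell$.
This group does not contain $\gamma/\ell$, because $\gamma\in S$, $\nu(\mu)\notin
S$ and $S$ is a marking. Distinct roots of $f_{t^\gamma}$ differ by an element of
value $\gamma/\ell$, so $x$ is the only root in $N$. It is therefore fixed by
$\operatorname{Gal}(N/L)$, and $x\in L$. By induction, $x\notin K$.
\end{proof}

We now choose the marked groups. Let $\Gamma_0\subseteq\mathbb R$ be the
$\Z[1/p]$-span of a countably infinite $\Q$-linearly independent set. For an
ordinal $\alpha$, let $\Gamma_\alpha$ be the direct sum of $\Gamma_0$ and the
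groups $\Z[1/p]e_\beta$ for $\beta<\alpha$. We order it so that each
$\Gamma_\beta$ is convex and $e_\beta>\Gamma_\beta$. Put
$V_\alpha=\Gamma_\alpha/\ell\Gamma_\alpha$, and write $e_\beta$ also for its
class. The space $V_0$ is infinite-dimensional. Since $x/q^n\equiv x$ modulo
$\ell\Gamma_0$ for $x\in\Gamma_0$, we have:
\begin{equation}\label{eq:dense}
\text{for $b>0$, the interval $[-b,b]$ meets every class in $V_0$.}
\end{equation}

For a group $\Gamma$ with a subset $S$, put $S_d=S\cap[-d,d]$, and consider
\[
\theta:\ \ \Gamma=S-S,\qquad\qquad
\chi(b):\ \ \forall d\ \ [-b,b]\not\subseteq S_d-S_d .
\]
Taking $d$ above $\Delta$ shows the following:
\begin{equation}\label{eq:obstruct}
\begin{gathered}
\text{if $(\Gamma,S)\models\chi(b)$ and $\Delta$ is a proper convex subgroup
containing $b$,}\\
\text{then $(\Delta,S\cap\Delta)\not\models\theta$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{ex1}
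There is a perfect field $k$ of characteristic $p$ that has a non-trivial
henselian valuation and is not self-similar. Thus \textup{(e)} holds and
\textup{(d)} fails.
\end{proposition}

\begin{proof}
List $V_\omega$ as $(x_n)_{n<\omega}$, with repetitions allowed, so that
$x_n\in V_n$. Let $S$ be the marking of $\Gamma_\omega$ generated by
$Z=\{e_n,\ e_n+x_n\mid n<\omega\}$. If $\gamma$ has class $x_n$, then
$\gamma=(\gamma+e_n)-e_n\in S-S$. So $\theta$ holds. Each $S_d$ meets only
finitely many classes modulo $\ell$, so $\chi(b)$ holds for all $b>0$, by
\eqref{eq:dense}.

Let $k$ be the field given by Proposition~\ref{prop:code}. Suppose that $(k_1,w)$
witnesses self-similarity. By Lemma~\ref{lem:local}, $\Delta_w$ is a proper
non-zero convex subgroup of $\nu k_1$ that satisfies $\theta$. But
$M(k_1)\models\forall b>0\ \chi(b)$, contradicting \eqref{eq:obstruct}. Condition
(d) fails by Theorem~\ref{thm:nopar}.
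\end{proof}

By \eqref{eq:obstruct}, this marked group is not a proper convex subgroup of any
of its elementary extensions. So Proposition~\ref{prop:exist} fails once a single
unary predicate is added.

\begin{proposition}\label{ex2}
There is a perfect field $k$ of characteristic $p$ for which \textup{(c)} holds
and \textup{(b)} fails.
\end{proposition}

\begin{proof}
Let $\Gamma'$ be the sum of copies of $\Gamma_\omega$ indexed by $j\in\Z$, with
copy $j$ infinitesimal relative to copy $j+1$. Let $S'$ be generated by the
vectors of $\Gamma'/\ell\Gamma'$ whose last non-zero component lies in the set $Z$
of the previous proof. Let $K$ be the field given by Proposition~\ref{prop:code}.
Let $\Delta$ be the sum of the copies with $j\leq0$, let $v$ be the coarsening of
$\nu$ with $\Delta_v=\Delta$, and put $k=Kv$. The shift of $(\Gamma',S')$ lifts to
an automorphism of $K$ that moves $\cO_v$. So $v$ is not $\emptyset$-definable,
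and (c) holds.

We have $M(k)=(\Delta,S'\cap\Delta)$. Take the elements $e_n$ in copy $0$. If the
$0$-th component of $\gamma\in\Delta$ has class $x_n$, then $e_n$ and
$\gamma+e_n$ lie in $S'$. Thus $M(k)\models\theta$. For $d\in\Delta$, the $0$-th
components of the elements of $S'_d$ lie in finitely many classes modulo $\ell$.
Those of the elements of $[-e_0,e_0]$ lie in infinitely many. Thus
$M(k)\models\chi(e_0)$.

Suppose that $(k_1,w)$ witnesses that $k$ is augmentable. Then $e_0\in\Delta_w$,
$M(k_1)\models\chi(e_0)$ and $M(k_1w)\models\theta$, contradicting
\eqref{eq:obstruct}. By Theorem~\ref{thm:par}, (b) fails.
\end{proof}

\begin{proposition}\label{ex3}
There are perfect fields $k\equiv k'$ of characteristic $p$ such that:
\begin{enumerate}
\item for $k$, condition \textup{(d)} holds and \textup{(c)} fails;
\item for $k'$, condition \textup{(b)} holds and \textup{(a)} fails.
\end{enumerate}
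\end{proposition}

\begin{proof}
For each limit ordinal $\alpha<\omega_1$, let $X_\alpha\subseteq V_\alpha$ be the
span of the $e_\beta$ with $\beta<\alpha$. Choose a linear injection
$j_\alpha\colon X_\alpha\to V_0$, and put
$Y_\alpha=\{x+j_\alpha(x)\mid x\in X_\alpha\}$. Both $X_\alpha$ and $Y_\alpha$ are
complements of $V_0$ in $V_\alpha$, and $X_\alpha\cap Y_\alpha=0$. Let $S$ be the
marking of $\Gamma=\Gamma_{\omega_1}$ generated by all the sets
$e_\alpha+X_\alpha$ and $e_{\alpha+1}+Y_\alpha$. Let $k$ be the field given by
Proposition~\ref{prop:code}.

\smallskip\noindent\emph{Claim 1. The field $k$ is augmentable.}
Let $k_\alpha$ be the relative algebraic closure of $\F_q(t^{\Gamma_\alpha})$ in
$k$. These countable fields form a continuous chain with union $k$. By
L\"owenheim--Skolem, $k_\alpha\el k$ for some $\alpha<\omega_1$. The coarsening
$w$ with $\Delta_w=\Gamma_\alpha$ is non-trivial, and it is trivial on $k_\alpha$.
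Its residue field is algebraic over the perfect field $\F_q(t^{\Gamma_\alpha})$.
By Hensel's lemma, $k_\alpha\to kw$ is an isomorphism. So $k_\alpha$ is
augmentable, and Lemma~\ref{lem:fieldtheory} proves the claim.

\smallskip\noindent\emph{Claim 2. If $(K,v)$ is henselian with $Kv=k$, then $v$ is
$\emptyset$-definable.}
Let $\Phi(b,d,c_1,c_2)$ be the conjunction of the following two statements.
\begin{itemize}
\item For each $x\in[-d,d]$ and each $i\in\{1,2\}$, there is $y\in[-b,b]$ with
$c_i+x-y\in S$.
\item Let $x,x'\in[-d,d]$. If for each $i\in\{1,2\}$ some $y\in[-b,b]$ satisfies
both $c_i+x-y\in S$ and $c_i+x'-y\in S$, then $\ell$ divides $x-x'$.
\end{itemize}
The truth of $\Phi$ does not change on passing to a convex subgroup that contains
its arguments. If $\Phi$ holds, then choosing witnesses $y$ for $i=1,2$ injects
the set of classes modulo $\ell$ that meet $[-d,d]$ into $[-b,b]^2$.

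We check that $M(k)\models\forall b>0\ \forall d\ \exists c_1,c_2\ \Phi$. Choose a
limit $\alpha$ with $b,d\in\Gamma_\alpha$, and put $c_1=e_\alpha$ and
$c_2=e_{\alpha+1}$. For $x\in\Gamma_\alpha$, we have $c_1+x\in S$ exactly when the
class of $x$ is in $X_\alpha$, and $c_2+x\in S$ exactly when it is in $Y_\alpha$.
The first statement now follows from \eqref{eq:dense}, and the second from
$X_\alpha\cap Y_\alpha=0$.

Suppose that $v$ is not $\emptyset$-definable. Note that $K\in\cK$. Beth's theorem
gives a field $K^*\in\cK$ and valuations $u,w$ with
$(K^*,u)\equiv(K,v)\equiv(K^*,w)$ and $\Delta_u\subsetneq\Delta_w$. Pick
$0<b\in\Delta_u$, and pick $d\in\Delta_w$ above $\Delta_u$. Since
$M(K^*w)\equiv M(k)$, Lemma~\ref{lem:local} gives $c_1,c_2$ with
$M(K^*)\models\Phi(b,d,c_1,c_2)$. The existence of such $b,d,c_1,c_2$, with
$b\in\Delta_u$ and $d>\Delta_u$, is a first-order property of $(K^*,u)$. So
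$M(K)\models\Phi(b,d,c_1,c_2)$ for some $b\in\Delta_v=\Gamma$, some $d>\Gamma$ and
some $c_1,c_2$. But then $[-b,b]$ is countable, while $[-d,d]\supseteq\Gamma$
meets uncountably many classes modulo $\ell$. This contradiction proves the claim.

\smallskip\noindent\emph{Claim 3. Condition \textup{(a)} fails for every
$L\equiv k$.}
Otherwise $L\equiv L((H))$ with $H\neq0$. Then $L((H))$ is perfect, so $H$ is
$p$-divisible and the power series valuation $w$ is tame. The elements $e_\alpha$
show that $M(k)$ satisfies
\[
\forall d\ \exists\gamma\in S\quad\gamma\notin[-d,d]+\ell\Gamma .
\]
Apply this sentence in $M(L((H)))$, with $d$ above $\Delta_w$. We obtain $\lambda$
with $w(\lambda)\notin\ell H$ such that $f_\lambda$ has no root. This contradicts
Lemma~\ref{lem:tame}.

\smallskip
By Claim 1 and Theorem~\ref{thm:par}, there is a henselian valuation that is not
definable and whose residue field $k'$ is elementarily equivalent to $k$. So (b)
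holds for $k'$, and (d) holds for $k$. Claims 2 and 3 give the two failures.
\end{proof}

In Proposition~\ref{ex3}, conditions (b) and (c) hold for $k'$ and fail for $k$.
This completes the proof of Theorem~\ref{intro:perfect}.

\begin{remark}
The field $k$ of Proposition~\ref{ex3} has cardinality $\aleph_1$, and the proof
uses this. We do not know whether every countable augmentable field satisfies (b).
\end{remark}

\end{document}
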